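\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\nrm}{\operatorname{N}}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\homo}{\operatorname{Hom}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\lie}{\operatorname{Lie}}

\begin{document}

\title[Frobenius lifts and products of curves]
{Frobenius lifts and the reciprocity map \\ for a product of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Yamazaki's theorem that the reciprocity map
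of a product of pointed curves over a $p$-adic field has divisible kernel
if all the Jacobians but one have potentially good or split semi-abelian
reduction. Frobenius lifts reduce the problem to unramified extensions,
where Lang's theorem applies.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite extension $k$ of $\Q_p$.
To a smooth projective variety $X$ over $k$ one attaches the group
\[ SK_1(X) = \coker\Big[ \bigoplus_{y \in X_{(1)}} K_2\, k(y)
   \overset{\partial}{\longrightarrow}
   \bigoplus_{x \in X_{(0)}} k(x)^* \Big]. \]
Here $X_{(i)}$ consists of the $i$-dimensional points of $X$,
and $\partial$ is the sum of the tame symbols.

\subsection{Class field theory}
The norm residue symbols of the local fields $k(x)$ combine to give
the reciprocity map
\[ \rho_X: SK_1(X) \to \pi_1(X)^{ab} \]
of Bloch \cite{bloch} and Saito \cite{saito}.
By their work, its kernel is divisible for every curve
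(\cite{saito} Chapter II, Theorem 5.1).
This can fail for surfaces, as Sato \cite{sato} showed.
For varieties with good reduction there are positive results of
Jannsen--Saito \cite{js} and Forr\'e \cite{forre};
see also the recent account by L\"uders \cite{lueders}.
Our purpose is to give a simpler proof of the following theorem.

\begin{theorem}[Yamazaki \cite{yamazaki} Theorem 1.1]\label{main}
For $1 \leq i \leq d$, let $C_i$ be a smooth projective geometrically
connected curve over $k$ with a $k$-rational point.
Suppose that, for every $i<d$, one of the following holds
for the Jacobian $J$ of $C_i$:
\begin{quote}
(1) $J$ acquires good reduction over a finite extension of $k$;

\noindent
(2) $J$ has split semi-abelian reduction, that is, the identity component
of the special fiber of its N\'eron model is semi-abelian
with split toric part.
\end{quote}
Then the reciprocity map of $C_1 \times \cdots \times C_d$
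has divisible kernel.
\end{theorem}

\begin{remark}
(i) The proof in \cite{yamazaki} decomposes $SK_1$ of the product into
Somekawa's $K$-groups \cite{somekawa}, by means of higher Chow groups,
Chow motives and the work of Raskind and Spiess \cite{rs}.
It then uses the surjectivity of the norm map on
$V(C_i)=\ker[SK_1(C_i) \to k^*]$ for all finite extensions
(\cite{yamazaki} Proposition 1.7 (i)).
This surjectivity is deduced from Saito's determination of the cokernel
of $\rho_{C_i}$ and of its rank, or alternatively from Mazur's norm theorem,
Tate duality and rigid uniformization.
Hiranouchi's treatment of open curves \cite{hiranouchi}
follows the first of these routes.

\noindent
(ii) We use neither the decomposition nor the surjectivity,
and we compute no fundamental group.
From the class field theory of curves we take only the divisibility of
the kernel, which is the case $d=1$ of the theorem.
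The passage to $d>1$ rests on the local reciprocity law,
Lang's theorem and standard properties of N\'eron models,
all stated in \S \ref{localsection}.

\noindent
(iii) The results of \cite{yamazaki} over number fields
are not treated here.
\end{remark}

\subsection{Divisibility of symbols}
We split off one curve at a time.
Let $C$ be a curve and $Y$ a variety over $k$.
Given a finite extension $K/k$, zero-cycles $a$ on $C_K$ and $b$ on $Y_K$
of degree zero, and $u \in K^*$, we multiply $a \times b$ by $u$
and push forward to get a symbol
$\{a,b,u\}_K \in SK_1(C \times Y)$.
In \S \ref{symbolsection} we make this precise and
reduce Theorem \ref{main} to the next statement.

\begin{proposition}\label{key}
Suppose that $C$ has a $k$-rational point and that its Jacobian $J$
satisfies (1) or (2). Then the subgroup $D$ of $SK_1(C \times Y)$
generated by all symbols $\{a,b,u\}_K$ is divisible.
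\end{proposition}

The proof is in \S \ref{localsection}.
To divide a symbol by $n$, one divides $b$ by $n$ over an extension
and tries to write $a$ as a norm from that extension.
This device goes back to Tate \cite{tate}.
Kahn \cite{kahn} combined it with Lang's theorem over finite fields,
and it is used over local fields in \cite{rs} and \cite{yamazaki}.
The difficulty is that the extension is usually ramified.
We use the third entry of the symbol to remove the ramification:
a prime element $u$ is always a norm from a field over which the given
extension becomes unramified (Lemma \ref{frobenius}).
That lemma is not new in substance. It is the construction by
Frobenius lifts with which Neukirch defines the reciprocity map
(\cite{neukirch} Chapter IV, \S\S 4--5; see also \cite{hazewinkel}).
The closest step in \cite{yamazaki} is Step 1 of \S 3.2,
where an auxiliary extension is used to treat good reduction
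in prime degree.

\subsection{Conventions}
Varieties and curves over $k$ are smooth, projective and
geometrically connected.
The letters $K, F, L, M, U$ denote finite extensions of $k$ inside
an algebraic closure $\bar{k}$, and $\cO_K$ is the ring of integers of $K$.
A subscript $L$ denotes base change to $L$, and $\nrm_K^L$ denotes
the norm or the push-forward of cycles.
We write $A_0$ for the degree zero part of the Chow group $CH_0$.
If $C$ is a curve with a $k$-rational point and Jacobian $J$,
we identify $A_0(C_K)$ with $J(K)$.
For $L/K$ Galois, $\nrm_K^L: J(L) \to J(K)$ is then the sum of the conjugates.

\section{Symbols in $SK_1$}\label{symbolsection}

A proper morphism induces a push-forward on $SK_1$, given by the norms
of residue fields (\cite{rost} Proposition 4.6).
Since norm residue symbols are compatible with norms,
the reciprocity maps commute with push-forward.

\subsection{Projection formulas}
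Let $X$ be a variety, $z=\sum n_x [x]$ a zero-cycle on $X_K$,
and $u \in K^*$.
Let $\langle z,u \rangle_K$ be the image of the class of $(u^{n_x})_x$
under $SK_1(X_K) \to SK_1(X)$.
If $z$ is the divisor of a function $g$ on a one-dimensional
integral subscheme, then $(u^{n_x})_x$ is, up to sign, $\partial\{u,g\}$.
So we obtain a bilinear map $CH_0(X_K) \times K^* \to SK_1(X)$.
For an extension $L/K$ it satisfies
\[ \langle \nrm_K^L z', u \rangle_K = \langle z', u \rangle_L,
   \qquad
   \langle z, \nrm_K^L u' \rangle_K = \langle z_L, u' \rangle_L, \]
where $z' \in CH_0(X_L)$ and $u' \in L^*$.
Indeed, if $x'$ denotes a closed point of $X_L$ above $x \in X_K$, then
\[ \nrm_{K(x)}^{L(x')} u = u^{[L(x'):K(x)]},
   \qquad
   \prod_{x' | x} \nrm_{K(x)}^{L(x')} u' = \nrm_K^L u', \]
the latter because $K(x) \otimes_K L = \prod_{x'|x} L(x')$.

Now let $X = C \times Y$. We define the trilinear symbol
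\[ \{a,b,u\}_K = \langle a \times b, u \rangle_K
   \qquad (a \in A_0(C_K),\ b \in A_0(Y_K),\ u \in K^*). \]
The exterior product respects rational equivalence and commutes with
push-forward and base change (\cite{fulton} \S 1.10).
Hence, for $a' \in A_0(C_L)$ and $u' \in L^*$,
\begin{align}
\{\nrm_K^L a', b, u\}_K &= \{a', b_L, u\}_L, \label{pfa} \\
\{a, b, \nrm_K^L u'\}_K &= \{a_L, b_L, u'\}_L. \label{pfu}
\end{align}

\subsection{Reduction of Theorem \ref{main} to Proposition \ref{key}}
We use induction on $d$, starting from the theorem of Bloch and Saito.
For $d>1$, put $C=C_1$, $Y=C_2 \times \cdots \times C_d$
and $X = C \times Y$, so that $\ker(\rho_C)$ and $\ker(\rho_Y)$ are divisible.
Choose $x_0 \in C(k)$ and $y_0 \in Y(k)$.
Let $i: C \to X$ and $j: Y \to X$ be the embeddings with images
$C \times \{y_0\}$ and $\{x_0\} \times Y$, and define $e,f: X \to X$ by
\[ e(x,y)=i(x)=(x,y_0), \qquad f(x,y)=j(y)=(x_0,y). \]

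A point $t=(x,y) \in X(K)$ gives a map
$t_*: K^* = SK_1(\spec K) \to SK_1(X)$, and by definition the elements
$t_*u = \langle [t], u \rangle_K$ generate $SK_1(X)$. We have
\begin{align*}
(1-e_*)(1-f_*)\, t_* u
 &= \big\langle [(x,y)]-[(x,y_0)]-[(x_0,y)]+[(x_0,y_0)],\, u \big\rangle_K \\
 &= \big\{ [x]-[x_0],\, [y]-[y_0],\, u \big\}_K .
\end{align*}
Thus $(1-e_*)(1-f_*)$ maps $SK_1(X)$ into $D$.
For $\xi \in \ker(\rho_X)$, write
\[ \xi = (1-e_*)(1-f_*)\xi + e_*(1-f_*)\xi + f_*\xi . \]
Push-forwards preserve the kernels of the reciprocity maps,
and $e$, $f$ factor through $i$, $j$ respectively. It follows that
\[ \ker(\rho_X) \subset D + i_* \ker(\rho_C) + j_* \ker(\rho_Y). \]
By Proposition \ref{key}, the right hand side is divisible.
Its image in the profinite group $\pi_1(X)^{ab}$ is therefore trivial,
and the inclusion is an equality.
\qed

\section{Local field}\label{localsection}

We prove two lemmas and deduce Proposition \ref{key} from them.

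\subsection{Frobenius lifts}
We use the local reciprocity law in the following form
(\cite{neukirch} Chapter IV, \S 6 and Chapter V, \S 1).
For $L/K$ Galois, the norm residue symbol
$(\,\cdot\,, L/K): K^* \to \gal(L/K)^{ab}$ is surjective with kernel
$\nrm_K^L L^*$. The symbol of a prime element acts as the Frobenius on
every unramified subextension. If $K \subset F \subset L$ and $w \in F^*$,
then $(\nrm_K^F w, L/K)$ is the image of $(w, L/F)$.

\begin{lemma}\label{frobenius}
Let $M/K$ be a finite extension and $\pi$ a prime element of $K$.
There is a tower $L/F/K$ such that $M \subset L$,
the extension $L/F$ is unramified, and $\pi \in \nrm_K^F F^*$.
\end{lemma}

\begin{proof}
Enlarging $M$, we may suppose that $M/K$ is Galois, say of degree $m$.
Let $U/K$ be the unramified extension of degree $m$, and put $L=MU$.
The group $\gal(L/K)$ embeds in $\gal(M/K) \times \gal(U/K)$,
so its exponent divides $m$.
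Lift $(\pi, L/K)$ to an element $\sigma \in \gal(L/K)$,
and let $F$ be the fixed field of $\sigma$.
We have $\sigma^m=1$, while $\sigma|_U$ is the Frobenius and has order $m$.
Hence $\gal(L/F)=\langle \sigma \rangle$ acts faithfully on $U$.
This means that $L=FU$, so $L/F$ is unramified.

Choose $w \in F^*$ with $(w, L/F)=\sigma$.
Then $\nrm_K^F w$ and $\pi$ have the same symbol in $\gal(L/K)^{ab}$,
so $\pi \in \nrm_K^F w \cdot \nrm_K^L L^* \subset \nrm_K^F F^*$.
\end{proof}

\subsection{Unramified norms}
Let $H$ be a smooth connected commutative algebraic group over a finite
field $\kappa$, and let $\varphi$ be the Frobenius of $\bar{\kappa}/\kappa$.
Lang's theorem \cite{lang} says that $\varphi-1$ is surjective on
$H(\bar{\kappa})$, and that every $H$-torsor over $\kappa$
has a rational point.

By the \emph{component group} of an abelian variety over $F$ we mean
the group of geometric components of the special fiber of its N\'eron model.
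We call it \emph{constant} if the Galois group of the residue field
acts trivially on it.
The next lemma is a variant of a result of Mazur (\cite{mazur} \S 4).

\begin{lemma}\label{unramified}
Let $A$ be an abelian variety over $F$ with constant component group,
and let $L/F$ be unramified. Then, for every $n \geq 1$,
\[ A(F) \cap nA(L) \subset nA(F) + \nrm_F^L A(L). \]
\end{lemma}

\begin{proof}
Let $\lambda/\kappa$ be the residue extension of $L/F$, and $r$ its degree.
Let $\cA$ be the N\'eron model of $A$, let $\cA^0$ be its identity component,
and put $H=\cA^0_\kappa$.
Since $\cO_L$ is \'etale over $\cO_F$, we have $A(L)=\cA(\cO_L)$.

Let $a \in A(F)$, and suppose $a=na'$ with $a' \in A(L)$.
By assumption, the component containing the reduction of $a'$
is defined over $\kappa$. It is an $H$-torsor, so it has a $\kappa$-point,
which lifts by smoothness to a point $a_1 \in A(F)$.
Then $a-na_1=n(a'-a_1)$ belongs to $\cA^0(\cO_F)$.

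It remains to see that $\nrm_F^L: \cA^0(\cO_L) \to \cA^0(\cO_F)$
is surjective. Both groups are complete and separated for the filtration
by the kernels of reduction modulo the powers of a prime element of $F$,
so we may pass to the graded pieces.
In each positive degree we get the trace
$\lie(H) \otimes_\kappa \lambda \to \lie(H)$, which is surjective.
In degree zero we get
$1+\varphi+\cdots+\varphi^{r-1}: H(\lambda) \to H(\kappa)$.
Given $h \in H(\kappa)$, Lang's theorem over $\lambda$ provides
$g \in H(\bar{\kappa})$ with $(\varphi^r-1)g=h$.
Then $h'=(\varphi-1)g$ lies in $H(\lambda)$, because
$(\varphi^r-1)h'=(\varphi-1)h=0$, and $h'$ maps to $h$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
We need two standard facts on N\'eron models.
\begin{itemize}
\item[(a)] The N\'eron model commutes with unramified base change.
If the reduction is semi-abelian, its identity component commutes with
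every finite extension of the base field
(\cite{blr} \S 1.2 Proposition 2 and \S 7.4 Corollary 4).
\item[(b)] If the reduction is semi-abelian with toric part $T$,
the component group is, as a Galois module, a quotient of
$\homo(X^*(T), \Z)$, where $X^*(T)$ is the character group
(\cite{sga} Th\'eor\`eme 11.5).
In particular it is constant when $T$ is split.
\end{itemize}
Recall also that $A_0(Y_{\bar{k}}) = \varinjlim_M A_0(Y_M)$ is divisible.
Indeed, any two points are joined by a chain of curves, so this group is
generated by the images of the $\bar{k}$-points of Jacobians.
(For a product of curves, change one coordinate at a time.)

Since $K^*$ is generated by prime elements, $D$ is generated by the symbols
$\{a,b,\pi\}_K$ with $\pi$ a prime element of $K$.
Fix such a symbol and an integer $n \geq 1$.
Choose $M/K$ so large that $a_M \in nJ(M)$, that $b_M \in nA_0(Y_M)$ and,
in case (1), that $J_M$ has good reduction.
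Take $L/F/K$ as in Lemma \ref{frobenius}, and write
\[ \pi = \nrm_K^F v, \qquad b_L = nb' \qquad (v \in F^*,\ b' \in A_0(Y_L)). \]

The component group of $J_F$ is constant.
In case (1) it is trivial by (a), because $J_L$ has good reduction and
$L/F$ is unramified.
In case (2), $J_F$ again satisfies (2) by (a), and (b) applies.
Lemma \ref{unramified} therefore gives
\[ a_F = na_1 + \nrm_F^L a_2 \qquad (a_1 \in J(F),\ a_2 \in J(L)). \]
By \eqref{pfu} and \eqref{pfa},
\begin{align*}
\{a,b,\pi\}_K = \{a_F,b_F,v\}_F
 &= n\{a_1,b_F,v\}_F + \{a_2,b_L,v\}_L \\
 &= n\big( \{a_1,b_F,v\}_F + \{a_2,b',v\}_L \big).
\end{align*}
Hence $D=nD$. This proves Proposition \ref{key},
and with it Theorem \ref{main}.
\qed

\end{document}
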